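# Oscillating walls and hysteresis in the nonequilibrium Ising–Bloch transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a parametrically driven cubic–quintic complex Ginzburg–Landau equation has stable oscillating domain walls, and that they coexist with stable Bloch walls. For large pump we obtain in closed form the stability domain of the Ising wall and the detunings that bound the hysteresis cycle. These phenomena were known from simulations, where they were associated with a multivalued homogeneous solution. We show that they also occur when that solution is single-valued.

---

When a parametric drive leaves an extended system with two equivalent states, regions of opposite phase are separated by domain walls. The standard model is [1]

$$\partial_tA=\gamma A^*+(\mu+i\nu)A+(1+i\alpha)\partial_x^2A-(1+i\beta_3)|A|^2A, \tag{1}$$

with pump $\gamma$, gain $\mu$, detuning $\nu$, diffraction $\alpha$ and nonlinear dispersion $\beta_3$. A wall joins the homogeneous solutions $\pm A_0$. An Ising wall is odd, dark at its core and at rest. A Bloch wall is chiral and grey, and in general it moves. Coullet et al. [1] described the passage between them, the nonequilibrium Ising–Bloch transition (NIBT). Later analytical theories [2–4] reduce an isolated wall to its position and one further amplitude, which cannot oscillate.

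A hysteretic NIBT was observed in a photorefractive cavity and attributed to bistability of the homogeneous state [5]. Taranenko et al. [6] then studied Eq. (1) with a quintic term numerically. Near and beyond the onset of that bistability, they found that an increasing detuning turns the Ising wall first into an *oscillating* wall and then into a Bloch wall. For a large enough quintic term the last step is hysteretic, and for some parameters Bloch walls also coexist with Ising walls. We know of no proof or analytical theory of the oscillating walls or of their hysteresis.

Related behaviour has been reported for other models, including bistability of walls on a lattice [7] and oscillations of travelling phase kinks [8]. The closest rigorous work is that of Chirilus-Bruckner et al. [9], who obtained oscillating fronts from a symmetric Takens–Bogdanov (TB) point in a three-component reaction–diffusion system. We follow their strategy, and the idea [10] of reading the reduced equation from the existence and stability of travelling fronts. Their analysis relies on a sharp interface coupled to slow linear fields, which Eq. (1) lacks. We use instead a regime in which the quintic term makes the spectrum of the wall exactly solvable.

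We consider the equation of Ref. [6], with $\mu>0$ scaled to one,

$$\partial_tA=\gamma A^*+(1+i\nu)A+(1+i\alpha)\partial_x^2A-(1+i\beta_3)|A|^2A-i\beta_5|A|^4A. \tag{2}$$

We fix any $\alpha<0$, take $\gamma$ large, and write

$$\beta_5=\frac1{2\gamma},\qquad \nu=\gamma-\frac{1+a}{2\gamma},\qquad \beta_3=-\frac{2+b}{2\gamma},\qquad 0<b<2a. \tag{3}$$

As in Ref. [6], $\beta_3$ and $\beta_5$ have opposite signs. Put $\delta=1/(2\gamma)$, $\varepsilon=\delta/|\alpha|$ and $A=e^{i\pi/4}(u-i\delta v)$, and rename $\sqrt\varepsilon\,x$ as $x$. Then Eq. (2) is exactly

$$\begin{aligned}u_t&=(\varepsilon\partial_x^2+1-\rho)u+v-\delta^2Hv,\\ v_t&=(\varepsilon\partial_x^2+1-\rho)v+Hu,\end{aligned} \tag{4}$$

where $\rho=|A|^2=u^2+\delta^2v^2$ and $H=\partial_x^2+(1-\rho)^2+a-b\rho$.

The nonzero homogeneous solutions satisfy

$$\delta^2[(1-\rho)^2+a-b\rho]^2+b\rho-a=0.$$

Every root has $\rho\le a/b$. For small $\delta$ the left side increases on $[0,a/b]$ and has exactly one zero there. Thus there is a single pair $\pm A_0$, and the solution $A=0$ is unstable.

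We call a wall *stable* if small $H^1$ perturbations decay exponentially, up to a shift in space and, for a periodic wall, in time. An *oscillating wall* is a nonstationary time-periodic wall with no net displacement. Our results are the following.

**Theorem 1.** *Let $(a,b)$ range over a compact subset of $0<b<2a$. For all large $\gamma$, Eq. (2) has an Ising wall, with $u\to u_0=\sqrt{a/b}\,\tanh(\sqrt{a/2}\,x)$ as $\gamma\to\infty$. It is stable if*

$$2a>5b,\qquad 2a^2+5ab>16b \tag{5}$$

*throughout the set. It is unstable if at each point of the set one of these inequalities is strictly reversed.*

**Theorem 2.** *For all large $\gamma$ and $\beta_5=1/(2\gamma)$ there are values $\nu_*,\beta_*$, with*

$$\gamma(\gamma-\nu_*)\to\tfrac{13}{10},\qquad \gamma\beta_*\to-\tfrac{33}{25}\qquad(\gamma\to\infty),$$

*and an interval $I$ around $\nu_*$ with the following property. If $\beta_3=\beta_*+\eta$ and $\eta>0$ is small enough, then $I$ contains detunings $\nu_H<\nu_P<\nu_B<\nu_F$ such that, for $\nu\in I$:*

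*(i) the Ising wall is stable for $\nu<\nu_H$ and unstable for $\nu>\nu_H$;*

*(ii) a stable oscillating wall exists for $\nu_H<\nu<\nu_F$, and disappears in a fold at $\nu_F$;*

*(iii) two counterpropagating Bloch walls exist for $\nu>\nu_P$, and they are unstable for $\nu<\nu_B$ and stable for $\nu>\nu_B$.*

*Hence stable oscillating and Bloch walls coexist for $\nu_B<\nu<\nu_F$. Moreover,*

$$\lim_{\gamma\to\infty}\lim_{\eta\to0}\frac{(\nu_H-\nu_P,\ \nu_B-\nu_P,\ \nu_F-\nu_P)}{\eta}=\Big(-\frac53,\ \frac{21}{20},\ \frac{105}{163k_0-63}\Big), \tag{6}$$

*where $k_0\approx0.752$ is the fold constant of the symmetric TB bifurcation. The last entry is about $1.76$.*

To prove these statements we first solve the problem at $\gamma=\infty$, and then show that the answer persists at finite pump.

Setting $\varepsilon=\delta=0$ in Eq. (4) and eliminating $v$, the terms in $u^5$ cancel:

$$u_{tt}+(4u^2-2)u_t=u_{xx}+au-bu^3.$$

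This cancellation is the purpose of the choice of $\beta_5$. With $u=\sqrt{a/b}\,S$, $(y,\tau)=\Omega(x,t)$ and $\Omega=\sqrt{a/2}$, we obtain the $\phi^4$ equation with van der Pol damping,

$$S_{\tau\tau}+\sigma(S^2-m)S_\tau=S_{yy}+2S(1-S^2),\qquad m=\frac b{2a},\quad \sigma^2=\frac{32a}{b^2}. \tag{7}$$

Its Ising wall is $S=\tanh y$. A perturbation $\varphi(y)e^{\ell\tau}$, whose growth rate in Eq. (4) is $\lambda=\Omega\ell$, obeys

$$\begin{gathered}\varphi''=[k^2-j(j+1)\operatorname{sech}^2y]\varphi,\\ k^2=4+\sigma(1-m)\ell+\ell^2,\qquad j(j+1)=6+\sigma\ell.\end{gathered} \tag{8}$$

This is a Pöschl–Teller equation for every $\ell$. For $\operatorname{Re}\ell\ge0$ and $m<1$ we take the branches with $\operatorname{Re}k>0$ and $\operatorname{Re}j>0$. The Wronskian of the solutions decaying at $\pm\infty$ is a nonvanishing multiple of $1/[\Gamma(k-j)\Gamma(k+j+1)]$ [11].

The eigenvalues, with multiplicity, are therefore the zeros of $j-k-n$ for $n=0,1,\dots$. They are bounded, locally uniformly in $(\sigma,m)$, because $|k|\gg|j|$ for large $|\ell|$. Eliminating $k$ gives

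$$(2n+1)j=n^2+2+\sigma m\ell-\ell^2, \tag{9}$$

which for $n=0$ implies

$$\ell\,[\ell^3-2\sigma m\ell^2+(\sigma^2m^2-5)\ell+\sigma(5m-1)]=0. \tag{10}$$

Near an eigenvalue with $n=0$, the left side of Eq. (10) is $j-k$ times a nonvanishing function. The translational eigenvalue $\ell=0$ has $j=k=2$. It is simple unless $m=1/5$, and it is triple at

$$m=\tfrac15,\quad\sigma^2=125,\qquad\text{that is,}\quad a=\tfrac85,\quad b=\tfrac{16}{25}. \tag{11}$$

Now let $\ell=i\omega\neq0$ be an eigenvalue and put $J=\operatorname{Re}j$. The real and imaginary parts of Eq. (9) and of $j(j+1)=6+\sigma\ell$ give

$$m=\frac{2n+1}{2J+1},\qquad \omega^2=(2n+1)J-n^2-2,\qquad \sigma^2m^2=\frac{(2n+1)^2(J+3)(J-2)}{\omega^2}.$$

For $n=0$ this is the Hopf curve

$$\sigma^2m^2=\frac{1+5m}{2m},\qquad \omega^2=\frac{1-5m}{2m},\qquad 0<m<\tfrac15. \tag{12}$$

For $n\ge1$ and $m\le1/5$ we have $J\ge7$, so that

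$$\sigma^2m^2>3J\ge\frac{9-3m}{2m}>\frac{1+5m}{2m}.$$

These modes can thus reach the imaginary axis only beyond the curve (12).

At $m=0$ the damping and the operator $-\partial_y^2+6\tanh^2y-2$ are both nonnegative. Multiplying Eq. (8) by $\bar\varphi$ and integrating then excludes $\operatorname{Re}\ell>0$. By continuity there is no unstable eigenvalue in the region

$$0\le m\le\tfrac15,\qquad 2\sigma^2m^3\le1+5m.$$

In this region the only neutral eigenvalues are $0$ and, on the curve (12), $\pm i\omega$. The strict inequalities are the conditions (5).

Outside this region the wall is unstable. For $m>1/5$, the function $j-k$ is positive for small $\ell>0$ and negative for large $\ell$, so it has a positive zero. For $m=1/5$ and $\sigma^2>125$, the number $\ell=\sigma/5-\sqrt5$ is an eigenvalue. For $m<1/5$, the Hurwitz determinant $\sigma(1+5m-2\sigma^2m^3)$ of the cubic in Eq. (10) decreases through zero on the curve (12). The pair $\pm i\omega$ thus crosses to the right as $\sigma$ grows, and the family $n=0$ has no other crossing.

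Near the point (11) there are two small eigenvalues besides the translational one. We write them as the roots of $\lambda^2-q\lambda-p=0$. If $d_0$ and $d_1$ are small, the two small roots of $d_0+d_1z+d_2z^2+d_3z^3+\dots$ have, to first order,

$$\text{product}=\frac{d_0}{d_2},\qquad \text{sum}=-\frac{d_1}{d_2}+\frac{d_0d_3}{d_2^2}. \tag{13}$$

Let $\Delta$ denote deviations from the point (11), where $\Omega^2=4/5$. Since $\sigma^2m^2=8/a$, Eq. (10) gives to first order

$$\begin{aligned}p&=10\Delta m=\tfrac{25}8\Delta b-\tfrac54\Delta a,\\ q&=\tfrac15\Delta(\sigma^2m^2)+\tfrac52\Delta m=\tfrac{25}{32}\Delta b-\tfrac{15}{16}\Delta a.\end{aligned} \tag{14}$$

The Jacobian of $(p,q)$ with respect to $(a,b)$ is nonzero.

We turn to the Bloch walls of Eq. (7), whose existence is established below. For a wall of small speed $c$, put

$$g=(1-c^2)^{-1/2},\qquad Y=g(y-c\tau),\qquad \theta=\sigma gc/5.$$

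The wall is monotone, so we use $s=S$ as coordinate and write $S_Y=P(s)=f\,r(s)$, with $f=1-s^2$. The function $r$ is smooth on $[-1,1]$ and in the parameters, because the invariant manifolds of the saddles $S=\pm1$ are smooth. Its Taylor coefficients can therefore be computed recursively. Define

$$G=5(s^2-m),\qquad Dh=fh'-4sh=\frac{(f^2h)'}f,\qquad \langle h\rangle=\frac34\int_{-1}^1hf\,ds.$$

The equation $Dh=z$ has a bounded solution if and only if $\langle z\rangle=0$, and that solution is unique. We shall use $\langle s^2\rangle=1/5$, $\langle s^4\rangle=3/35$ and

$$D[1]=-4s,\quad D[s]=1-5s^2,\quad D[f]=-6sf,\quad D[s^3]=3s^2-7s^4.$$

The travelling-wave equation is $\frac12D(r^2-1)+\theta Gr=0$. Its first two orders, and the solvability condition at third order, give

$$r=1+\theta s+\theta^2\Big(\frac{s^2}3+\frac16\Big)+O(\theta^3),\qquad m=\frac15+\frac{8\theta^2}{525}+O(\theta^4). \tag{15}$$

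The leading value $1/5$ is the classical heteroclinic condition for the Duffing–van der Pol equation [12,13].

Write a perturbation of this wall as $e^{\ell\tau-cg\ell Y}S_Y\psi(Y)$. Then $w=\psi_Y/\psi$ satisfies

$$\mathcal Dw+w^2=\zeta G-e,\qquad \mathcal Dw=Pw'+(2P'+\theta G)w,$$

where $\zeta=\sigma g^2\ell/5$ and $e=-25(1-c^2)\zeta^2/\sigma^2$.

Regard $e$ for the moment as a free small parameter. The perturbations that decay at $Y=\pm\infty$ are those for which $w$ is small and smooth at $s=\pm1$. Since $\langle1\rangle\ne0$, matching the two at $s=0$ determines a unique analytic function $e(\zeta)$. The small eigenvalues are the zeros of

$$e(\zeta)+25(1-c^2)\zeta^2/\sigma^2.$$

Expanding $w=\sum_{n\ge1} w_n\zeta^n$ and $e=\sum_{n\ge1} e_n\zeta^n$ gives

$$\begin{aligned}\mathcal Dw_1&=G-e_1,& \mathcal Dw_2&=-w_1^2-e_2,\\ \mathcal Dw_3&=-2w_1w_2-e_3,& \mathcal Dw_4&=-2w_1w_3-w_2^2-e_4.\end{aligned}$$

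By Eq. (15), $G=5s^2-1-\frac8{105}\theta^2+\dots$ and $\mathcal D=D+\theta D_1+\theta^2D_2+\dots$, where

$$D_1h=f(sh)',\qquad D_2h=\big(\tfrac13s^2+\tfrac16\big)Dh+\tfrac43sfh.$$

Solving order by order, we find

$$\begin{aligned}w_1&=-s-\tfrac13\theta f+\theta^2\big(\tfrac{19}{70}s+\tfrac27s^3\big)+\dots,& e_1&=\tfrac{16}{105}\theta^2+\dots,\\ w_2&=\tfrac15s+\tfrac8{45}\theta f+\dots,& e_2&=-\tfrac15-\tfrac{167}{11025}\theta^2+\dots,\\ w_3&=-\tfrac2{25}s+\dots,& e_3&=\tfrac2{25}+\dots,\qquad e_4=-\tfrac1{25}+\dots.\end{aligned}$$

The $e_n$ are even in $\theta$. The coefficient of $\theta^2$ in $e_2$ comes from

$$\Big\langle D_1\big[\tfrac8{45}f\big]+D_2\big[\tfrac15s\big]+\tfrac19f^2-2s\big(\tfrac{19}{70}s+\tfrac27s^3\big)\Big\rangle=\tfrac{128}{1575}+\tfrac8{525}+\tfrac8{105}-\tfrac{193}{1225}=\tfrac{167}{11025}.$$

Now fix $\sigma^2=125$, so that $\theta^2=5c^2$ and $\lambda=2\zeta/5$ to leading order. After the translational factor $\zeta$ is removed, the eigenvalue equation reads

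$$\tfrac{16}{105}\theta^2-\tfrac{608}{11025}\theta^2\zeta+\tfrac2{25}\zeta^2-\tfrac1{25}\zeta^3+\dots=0.$$

Equation (13) gives the sum $q_B$ of the two small eigenvalues $\lambda$ of the Bloch wall. Equations (14) and (15) give $p$ and $q$ for the Ising wall at the same parameters. Up to $O(c^4)$,

$$p=\tfrac{16}{21}c^2,\qquad q=\tfrac{20}{21}c^2,\qquad q_B=-\tfrac{232}{441}c^2. \tag{16}$$

We now pass to finite pump. The limit is singular, since Eq. (4) is parabolic and Eq. (7) is hyperbolic, so bounded and large eigenvalues need separate arguments.

In a frame of speed $|c|\le1/2$, write Eq. (4) as $U_t=-\mathcal TU+\mathcal N(U)$, with $U=(u,v)$. Here $\mathcal N$ is a polynomial without derivatives, and $\mathcal T$ has Fourier symbol

$$\begin{pmatrix}z&-(1+\delta^2\xi^2)\\1+\xi^2&z\end{pmatrix},\qquad z=1+\varepsilon\xi^2-ic\xi.$$

Its determinant is the product of the two factors $z\pm i[(1+\xi^2)(1+\delta^2\xi^2)]^{1/2}$. Each has modulus at least a constant times $1+|\xi|+\varepsilon\xi^2$.

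With the weights of the space $E=H^3\times H^2$, all entries of $\mathcal T^{-1}$ and of its $c$-derivatives are therefore $O((1+|\xi|)^{-1})$, uniformly in $\gamma$. They converge locally uniformly in $\xi$, so these operators converge in norm on $E$ as $\gamma\to\infty$. The same bounds show that $\mathcal T^{-1}:H^2\times H^2\to E$ is uniformly bounded.

Subtract from $U$ a smooth odd reference profile that has the correct limits at infinity and lies within $O(\delta^2)$ of the limiting wall $U_0$. At $\delta=0$ the first component of $\mathcal N$ depends only on $u$, so the nonlinearity is smooth on $E$. Its $O(\delta^2)$ correction is smooth from $E$ to $H^2\times H^2$. Consequently the wall equation and the eigenvalue equation,

$$U=\mathcal T^{-1}\mathcal N(U),\qquad V=\mathcal T^{-1}(\mathcal N'(U)-\lambda)V, \tag{17}$$

converge on $E$ with all derivatives in $U,c,a,b$, locally uniformly in $\lambda$.

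At $\gamma=\infty$ and $c=0$, the second equation is equivalent to Eq. (8). It is Fredholm of index zero for $\operatorname{Re}\lambda\ge0$, and its kernel at $\lambda=0$ is spanned by $U_0'$. We fix the position by orthogonality to $U_0'$ and apply Lyapunov–Schmidt reduction to the first equation. The symmetry $U(x)\to-U(-x)$, $c\to-c$ gives the reduced equation the form

$$c\,F(c,a,b)=0,$$

with $F$ even in $c$. The function $F$ converges with all its derivatives, and in the limit $F(0,a,b)$ is a nonzero multiple of $\langle s^2-m\rangle=\frac15-m$.

The root $c=0$ is the Ising wall, which is odd by uniqueness. The equation $F=0$ can be solved for $m$ near $1/5$ and gives the moving walls. They branch off exactly where the zero eigenvalue of the Ising wall is multiple. At the zero of $u$ they have $v=-c\,u_0'(0)[1+o(1)]\neq0$, so they are grey Bloch walls.

By the operator version of Rouché's theorem [14], the eigenvalues in any bounded part of $\operatorname{Re}\lambda\geq0$, together with those near the origin, converge with their multiplicities. The functions $p,q,q_B$ are given by contour integrals around the origin, and converge with all their derivatives.

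The essential spectrum causes no instability. At $\pm A_0$ the symbol of the linearization has negative trace, because $b<2a$. Its determinant is a quadratic polynomial in $\xi^2$ with positive coefficients, which tends to $2a+\xi^2$. Hence $\operatorname{Re}\lambda\ge0$ contains only isolated eigenvalues.

It remains to show that no eigenvalue of the Ising wall comes in from infinity. We use a weighted energy estimate of the kind familiar for damped waves. Suppose that $\gamma\to\infty$ and $|\lambda|\to\infty$ along a sequence with $\operatorname{Re}\lambda\ge0$ and with $(a,b)$ convergent. The eigenfunction $V=(\varphi,\chi)$ satisfies

$$\lambda V=\varepsilon V''+(\chi-\delta^2\chi'',\ \varphi''-\varphi)+BV. \tag{18}$$

The matrix $B$ is uniformly bounded in $W^{1,\infty}$, with $B_{12}=O(\delta^2)$ in that norm. Also $B_{11}\to1-3u_0^2$ and $B_{22}\to1-u_0^2$ uniformly. Using $L^2$ norms, normalize

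$$\|V\|_*^2=\|\varphi\|^2+\|\varphi'\|^2+\|\chi\|^2+\delta^2\|\chi'\|^2=1.$$

In this norm $B$ is uniformly bounded, and the middle term of Eq. (18) is skew at each wavenumber. Therefore $\operatorname{Re}\lambda$ and $\varepsilon\|V''\|_*$ are bounded, and by interpolation

$$\|\varphi''\|+\|\chi'\|=O(\varepsilon^{-1/2}),\qquad \|\chi''\|=O(\varepsilon^{-1}). \tag{19}$$

The first component of Eq. (18) now gives $\|\varphi\|=O(1/|\lambda|)$. Since $\delta=|\alpha|\varepsilon$, it follows that $\|\chi\|^2+\|\varphi'\|^2\to1$.

Let $Q$ be a bounded Lipschitz function. Multiply the second component of Eq. (18) by $Q\bar\varphi$ and the conjugate of the first by $Q\chi$. Add the results and integrate. The left side is $2\operatorname{Re}\lambda\int Q\chi\bar\varphi$, which tends to zero. By Eq. (19), so do all terms on the right except $\int Q|\chi|^2$ and $\int Q\varphi''\bar\varphi$. One integration by parts gives

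$$\int Q\,(|\chi|^2-|\varphi'|^2)\,dx\to0. \tag{20}$$

The characteristic variables $R_\pm=\chi\pm\varphi'$ obey

$$\lambda R_\pm=\varepsilon R_\pm''\pm R_\pm'\mp\delta^2\chi'''+(1-2u_0^2)R_\pm+u_0^2R_\mp+o(1)$$

in $L^2$. Since $2u_0^2-1\to2a/b-1>0$ at infinity, we can choose a smooth $h$, with $h'$ of compact support, such that $h'/2+2u_0^2-1$ is bounded below by a positive constant.

Multiply by $e^{\pm h}\bar R_\pm$, integrate, take real parts and add. The viscous terms contribute at most $O(\varepsilon)$. After one integration by parts, Eq. (19) shows that the terms in $\chi'''$ are $O(\varepsilon^{1/2})$. Hence

$$\sum_\pm\int e^{\pm h}\big(\operatorname{Re}\lambda+\tfrac12h'+2u_0^2-1\big)|R_\pm|^2\,dx\le\int2u_0^2\cosh h\,(|\chi|^2-|\varphi'|^2)\,dx+o(1).$$

The left side is bounded away from zero, while the right side tends to zero by Eq. (20). This contradiction excludes large eigenvalues.

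We can now treat the nonlinear dynamics at fixed large $\gamma$. The diffusion matrix of Eq. (4) has eigenvalues $\varepsilon\pm i\delta$, so its linearization $L$ at the Ising wall $U_I$ is sectorial. Write

$$U=U_I(x-X)+W(x-X,t),$$

and fix the position $X(t)$ by requiring $W$ to be orthogonal to $U_0'$. Then $W$ obeys a semilinear parabolic equation in $H^1$ that does not contain $X$. The spectrum of its linearization is that of $L$ with one zero eigenvalue removed. The principle of linearized stability and instability [15] now proves Theorem 1.

By Eq. (14) and the implicit function theorem, there is a point near (11) at which $p=q=0$. Through Eq. (3) it defines $\nu_*$ and $\beta_*$. There $L$ has a triple zero eigenvalue, and the rest of its spectrum lies strictly in the left half-plane. Its kernel is one-dimensional, as it is in the limit. There is thus a single Jordan chain of even functions,

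$$LV_1=-U_I',\qquad LV_2=V_1.$$

The equation for $W$ therefore has a two-dimensional centre manifold. It is locally exponentially attracting with asymptotic phase, has any prescribed finite smoothness, and respects the reflection symmetry [15,16]. For $W=z_1V_1+z_2V_2$ the linearized motion is $\dot X=z_1$, $\dot z_1=z_2$. We may thus use $c=\dot X$ and $\dot c$ as coordinates on the manifold. The reflection reverses both, so

$$\ddot c=pc+q\dot c-Kc^3-Mc^2\dot c+\dots. \tag{21}$$

The omitted terms are $c\dot c^2$, $\dot c^3$ and terms of degree at least five. None of them affects the critical normal form coefficients $K$ and $M$.

The equilibria of Eq. (21) with $c\ne0$ are the Bloch walls, and the trace of the Jacobian at such an equilibrium is $q_B$. Along the Bloch branch through the TB point at fixed $\sigma$, we therefore have

$$p=Kc^2+O(c^4),\qquad q-q_B=Mc^2+O(c^4).$$

Since $p,q,q_B$ converge with their second derivatives, Eq. (16) yields

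$$K\to\frac{16}{21},\qquad M\to\frac{652}{441},\qquad \frac MK\to\frac{163}{84}\qquad(\gamma\to\infty).$$

For $K,M>0$, the bifurcation diagram of a reflection-symmetric family (21) near $p=q=0$ is known [12,13,17]:

- The origin is stable for $p<0$, $q<0$. It undergoes a supercritical Hopf bifurcation on $q=0$, $p<0$, and a pitchfork bifurcation on $p=0$.
- For $p>0$ the two nonzero equilibria are stable below a Hopf curve $q=(M/K)p+o(p)$ and unstable above it.
- A unique stable limit cycle, symmetric and hyperbolic, exists for $p\le0$, $q>0$. For $p>0$ it exists above a curve $q=k_0(M/K)p+o(p)$, on which it merges with an unstable cycle.
- There are no other local attractors.

The symmetric cycle satisfies $c(t+T/2)=-c(t)$, where $T$ is its period. Thus $X(t)$ is periodic, and the cycle is an oscillating wall. The stable equilibria and the stable cycle are stable solutions of Eq. (2), because the centre manifold attracts exponentially.

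Finally, by Eq. (3) a detuning scan at $\beta_3=\beta_*+\eta$ has $\Delta a=-2\gamma(\nu-\nu_*)$ and $\Delta b=-2\gamma\eta$, now measured from the TB point at finite pump. By Eq. (14) it follows the path

$$p=\tfrac52\gamma(\nu-\nu_P),\qquad q=\tfrac34p+\tfrac{25}8\gamma\eta,$$

to first order and with numerical coefficients accurate up to $o(1)$ as $\gamma\to\infty$. This path meets a line $q=\kappa p$ at

$$\nu-\nu_P=\frac{5\eta}{4\kappa-3}.$$

The two Hopf curves and the fold curve have limiting slopes $\kappa=0$, $163/84$ and $163k_0/84$. The last two exceed $3/4$, so the path crosses all three curves transversally and in the order stated. Inserting these slopes gives Eq. (6), which completes the proof of Theorem 2.

These results account for the sequence of Ising, oscillating and Bloch walls in Ref. [6], and for the hysteresis between the last two. On an increasing scan the wall oscillates until $\nu_F$ and then starts to drift. On a decreasing scan it drifts until $\nu_B$, where its speed is still nonzero, and then returns to oscillation. Both kinds of wall connect the same homogeneous states. The attractors are hyperbolic, so their coexistence persists on an open set of all the coefficients, also when a small quintic saturation is added. The proof requires a large pump with $\alpha\nu<0$, and Theorem 2 is local to the TB point. It does not certify the numerical values of Ref. [6], where $\gamma=2$ and $\alpha\nu>0$, nor the coexistence of Bloch walls with resting Ising walls also found there.
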